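# Charm Mixing and Non-Minimal Flavour Violation in $A_4\times SU(5)$ SUSY GUTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the $A_4\times SU(5)$ supersymmetric Grand Unified Theory (GUT) in which a light right-handed smuon sets the dark matter abundance. Earlier scans found allowed ranges for its fifteen flavour-violating parameters, widened by cancellations among them. We derive a leading-order lower bound on $D^0$–$\bar D^0$ mixing that holds with all fifteen parameters varied together, with arbitrary phases, and to all orders in the chirality-conserving mass insertions. On a region containing every point of those scans, gluino exchange gives $x_{12}>5.7\%$, fourteen times the measured value. The scanned parameter space of both reference scenarios is therefore excluded.

## 1 Introduction

Supersymmetry (SUSY) stabilises the weak scale, sharpens gauge coupling unification and supplies a dark matter candidate. In a GUT it also ties squarks to sleptons, so a slepton spectrum chosen for cosmological reasons has consequences for quark flavour.

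One such spectrum arises in the $A_4\times SU(5)$ model of Ref. [3], where the right-handed smuon is nearly degenerate with the bino and the selectron weighs 5 TeV. Bernigaud, Herrmann, King and Rowley [1,2] added Non-Minimal Flavour Violation (NMFV) to this model. They showed that limits obtained one parameter at a time are relaxed in a simultaneous scan. To our knowledge theirs are still the best limits on the model, since the later fit of Ref. [4] concerns a different theory. Their observables include $K$ and $B_s$ mixing, but not charm mixing.

Non-degenerate squarks aligned with the down quarks are known to induce charm mixing [5], most strongly when both chiralities mix [6]. The existing bounds do not settle the present case. Those of Ref. [6] use two generations and a single mass insertion per squark line. For left-handed mixing alone, cancellations can allow very large splittings [7]. Here, mixing through the third generation and the running induced by trilinear couplings both interfere with the leading term.

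The aim of this study is a bound that survives all such interference. It replaces the allowed ranges found in the scans of Refs. [1,2] by an exclusion. We then examine how far the spectrum must change to escape. No scan is used, and all numbers follow from the formulae and inputs given below.

## 2 Non-Minimal Flavour Violation

### 2.1 Flavour in the Soft Terms

At the GUT scale, $SU(5)$ requires

$$M_Q^2=M_U^2=M_E^2=M_T^2,\qquad M_D^2=M_L^2=M_F^2,\qquad A_d=A_e^T=A_{FT},\qquad A_u=A_{TT}=A_{TT}^T .$$

The fifteen NMFV parameters are the off-diagonal entries

$$\delta^T_{ij}=\frac{(M_T^2)_{ij}}{m_{T_i}m_{T_j}},\quad \delta^F_{ij}=\frac{(M_F^2)_{ij}}{m_F^2},\quad \delta^{TT}_{ij}=\frac{v_u}{\sqrt2}\frac{(A_{TT})_{ij}}{m_{T_i}m_{T_j}},\quad \delta^{FT}_{ij}=\frac{v_d}{\sqrt2}\frac{(A_{FT})_{ij}}{m_Fm_{T_j}} .$$

The first index of $A_{FT}$ belongs to the $\bar{\mathbf 5}$. Masses are in TeV unless stated otherwise.

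### 2.2 The $A_4\times SU(5)$ Model

The two reference scenarios [2] share the inputs

$$m_F=m_{T_1}=5,\quad m_{T_3}=2.995,\quad m_{H_u}^2=m_{H_d}^2=18.0,\quad \tan\beta=30,$$
$$(A_{TT})_{33}=-0.94,\quad (A_{FT})_{33}=-1.966,\quad M_2=0.415,\quad M_3=2.552 .$$

They differ in $(m_{T_2},M_1)=(0.200,0.25)$ and $(0.233,0.60)$. Their smuon masses are 102 and 254 GeV, and both have $31<m_{\tilde g}^2<32$.

The soft terms are specified in the basis where $Y_d=Y_e^T$ is diagonal. Since $Y_u$ is symmetric, the CKM matrix $V$ rotates both chiralities of the up squarks [2,8]. Let $Q$ and $U$ be their soft mass matrices in the up-quark mass basis. Up to transposition and rephasing, both start from

$$X^0=VM_T^2V^\dagger .$$

Even when every $\delta$ vanishes, $X^0_{uc}$ contains the term

$$W=|V_{ud}V_{cd}|\,(m_{T_1}^2-m_{T_2}^2),\qquad 5.46<W<5.48, \tag{1}$$

whose phase we set to zero. We use $|V_{ud}|=|V_{cs}|=0.974$, $|V_{us}|=|V_{cd}|=0.225$, $|V_{cb}|,|V_{ts}|\le0.042$, $|V_{ub}|\le0.004$ and $|V_{td}|\le0.009$.

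We ask whether NMFV can cancel the effect of $W$ in two regions. In both, **$\delta^F$ and the phases of all NMFV parameters are arbitrary**, and $|\delta^T_{12}|,|\delta^T_{23}|\le0.2$.

* **Region I.** Here $|\delta^T_{13}|\le0.31$. The 12, 13 and 23 entries of $A_{TT}$ have moduli at most 0.01, 0.3 and 0.5. The off-diagonal parts of the three columns of $A_{FT}$ have norms at most 0.6, 0.05 and 1.2.
* **Region II.** Here $|\delta^T_{13}|\le0.6$, so that $(M_T^2)_{13}$ may be as large as $m_{T_3}^2$. The trilinear matrices are diagonal at the GUT scale.

Region I contains both scans. The ranges in Table 4 of Ref. [2] have $|\delta^T_{12}|,|\delta^T_{23}|<0.06$ and $|\delta^T_{13}|\le0.301$. They correspond to at most 6, 300 and 500 GeV for $A_{TT}$, and to at most 11, 1000, 450, 600, 380 and 30 GeV for the 12, 13, 21, 23, 31 and 32 entries of $A_{FT}$.

## 3 Setup and Tools

We work at leading order. This means one-loop running with third-generation Yukawa couplings, gluino boxes at zeroth order in $v/m_{\tilde q}$, and leading-logarithmic QCD evolution. Section 4.1 discusses the omitted terms.

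### 3.1 The Mixing Amplitude

The gluino boxes are given in Eq. (4) of Ref. [9]. With $m$ the squark mass and $\omega$ the squared Euclidean loop momentum, their loop functions are

$$f_6=\int_0^\infty\frac{m^8\,\omega\,d\omega}{(\omega+m^2)^4(\omega+m_{\tilde g}^2)^2},\qquad \tilde f_6=-\int_0^\infty\frac{m^6\,\omega^2\,d\omega}{(\omega+m^2)^4(\omega+m_{\tilde g}^2)^2}.$$

Each box has two squark lines. To sum all mass insertions, we replace the factor $-\delta\, m^2/(\omega+m^2)^2$ on each line by the full propagator,

$$G_L=[(\omega+Q)^{-1}]_{uc},\qquad G_R=e^{i\varphi}[(\omega+U)^{-1}]_{uc}.$$

The constant phase $\varphi$ accounts for the rephasing of $U$ and is left free. In the operator basis of Ref. [9],

$$\begin{pmatrix}C_1\\ C_4\\ C_5\end{pmatrix}=-\alpha_s^2\int_0^\infty\frac{\omega\,d\omega}{(\omega+m_{\tilde g}^2)^2}\begin{pmatrix}\frac1{36}(4m_{\tilde g}^2-11\omega)\,G_L^2\\ \frac13(7m_{\tilde g}^2+\omega)\,G_LG_R\\ \frac19(m_{\tilde g}^2-5\omega)\,G_LG_R\end{pmatrix},$$

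and $\tilde C_1$ follows from $C_1$ by $L\to R$.

We take $\alpha_s=0.0755,\ 0.108,\ 0.224,\ 0.253$ at 5600, 165, 4.2 and 3 GeV. Evolution to 3 GeV [10] multiplies $C_1$, $C_4$ and $C_5$ by $\eta=0.725$, $\eta^{-4}=3.62$ and $\eta^{1/2}=0.851$. It also adds $\frac13(\eta^{-4}-\eta^{1/2})C_5$ to $C_4$. The lattice matrix elements at that scale are $\langle O_{1,4,5}\rangle=0.0805,\ 0.2747,\ 0.1035\ \text{GeV}^4$ [11].

With $m_D\Gamma_D=2.99\times10^{-12}\ \text{GeV}^2$, the gluino contribution to $x_{12}=2|M_{12}|/\Gamma_D$ is

$$x_{\tilde g}=1900\ \text{TeV}^2\left|\int_0^\infty\frac{\omega\,d\omega}{(\omega+m_{\tilde g}^2)^2}\Big[k_{LR}\,G_LG_R+k_{LL}\,(G_L^2+G_R^2)\Big]\right|, \tag{2}$$

$$k_{LR}=2.35\,m_{\tilde g}^2+0.14\,\omega,\qquad k_{LL}=0.0065\,m_{\tilde g}^2-0.018\,\omega .$$

The kernel $k_{LL}$ changes sign, which is the gluino-box cancellation discussed in Ref. [7]. The dominant kernel $k_{LR}$ is positive. It therefore suffices to control $G_LG_R$ at each $\omega$.

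Experiment gives $x_{12}=(0.41\pm0.05)\%$ [12]. The long-distance Standard Model contribution is estimated at 0.1–1% [13]. We allow it to reach 1% and to interfere destructively, so we require only

$$x_{\tilde g}\le1.5\% . \tag{3}$$

### 3.2 Running from the GUT Scale

Let $s=\ln(M_{\rm GUT}/\mu_R)/16\pi^2$, which runs from 0 to $s_1=0.18$. A prime denotes $d/ds$, and $P_t$ and $P_b$ project onto the top and bottom directions. The one-loop equations [14] are

$$\begin{aligned}
U'&=K_U'-2y_t^2\{P_t,U\}-4y_t^2(m_{H_u}^2+Q_{tt})P_t-4A_uA_u^\dagger,\\
Q'&=K_Q'-y_t^2\{P_t,Q\}-2y_t^2(m_{H_u}^2+U_{tt})P_t-2A_u^\dagger A_u-2A_d^\dagger A_d\\
&\quad-y_b^2\{P_b,Q\}-2y_b^2\big(m_{H_d}^2+(M_D^2)_{33}\big)P_b,\\
A_u'&=A_u\Big(\frac{E'}{2E}-3y_t^2-5y_t^2P_t-y_b^2P_b\Big)-4y_t^2P_tA_u-2Y_uY_d^\dagger A_d-(6y_tA_t+B')Y_u .
\end{aligned} \tag{4}$$

The equation for $A_d$ is analogous, with smaller hypercharge terms and additional $\tau$ terms. The hypercharge trace vanishes for our inputs. The parameters $\delta^F$ do not enter these equations at all.

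The gauge functions are elementary. With $z_a=(1+2b_ag^2s)^{-1}$, $b_a=(33/5,1,-3)$ and $g^2=0.47$,

$$E=z_3^{16/9}z_2^{-3}z_1^{-13/99},\qquad K=\tfrac89M_3^2(z_3^2-1),$$
$$B=\tfrac{16}9M_3(z_3-1)+3M_2(1-z_2)+\tfrac{13}{99}M_1(1-z_1).$$

The flavour-blind terms $K_Q$ and $K_U$ exceed $K$ by electroweak pieces smaller than 0.1.

| $s/s_1$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $E$ | 1 | 1.489 | 2.276 | 3.633 | 6.215 |
| $B$ | 0 | 0.73 | 1.67 | 2.96 | 4.90 |
| $K$ | 0 | 1.80 | 4.61 | 9.30 | 18.08 |

*Table 1: Gauge functions, for the larger value of $M_1$.*

Let $\langle\cdot\rangle$ denote the average with weight $E\,ds$, and let $\|f\|^2=\int_0^{s_1}|f|^2ds$. Simpson's rule gives

$$\int_0^{s_1}E\,ds=0.484<0.7^2,\qquad \langle B\rangle=2.65,\qquad \langle B^2\rangle-\langle B\rangle^2=2.05,\qquad\langle K\rangle=8.66 .$$

**Third generation.** We allow $0.45\le y_t(0)\le0.60$, corresponding to $y_t(s_1)\simeq0.76$–$0.85$, and $0.15\le y_b(0)\le0.25$.

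For $q=t,b$, let $a=|A_q|/y_q$ and let $\Sigma$ be the sum of the three squared soft masses at the Yukawa vertex. Define

$$I_q=\int y_q^2\,ds,\qquad J_q=\int y_q^2(\Sigma+a^2)\,ds .$$

Initially $\Sigma\le36.3$ for the top and $\Sigma\le52.0$ for the bottom.

First omit the terms that couple the top, bottom and tau equations. The standard solution [15] is $y_q^2=y_q^2(0)E/\xi$, with $\xi=1+12y_q^2(0)\int_0^sE$. Writing $\alpha=a(0)+B$, we have

$$a=\alpha-\frac1\xi\int_1^\xi\alpha\,d\xi,\qquad \Sigma\le\Sigma(0)+2K+0.2-12J_q .$$

The second relation is an inequality because off-diagonal trilinears can only lower $\Sigma$. Integrating $(\xi J_q)'$ and setting $\rho=1-1/\xi(s_1)$ gives

$$12J_q\le\rho\,\big\langle\Sigma(0)+2K+0.2+a^2\big\rangle,\qquad \langle a^2\rangle=\langle\alpha^2\rangle-\rho\langle\alpha\rangle^2,\qquad \|A_q\|^2\le I_q\langle a^2\rangle, \tag{5}$$

where $I_q=\frac1{12}\ln\xi(s_1)$. The last inequality holds because $a$ increases with $s$ while $1/\xi$ decreases.

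The three diagonal trilinears have a common sign, so the omitted cross terms damp $y_q$, $a$ and $\Sigma$. For the top they lower $E$ by at most 5%. This reduces $J_t$, and its effect on $\|A_t\|$ is covered by the rounding below. For the bottom the cross terms are larger, so we replace $a$ in Eq. (5) by its upper bound $\alpha$, which remains valid in their presence.

Across the top range, $12J_t$ is bounded by 36.0 to 41.9 and $\|A_t\|^2$ by 0.84 to 0.76. The bottom bounds are largest at $y_b(0)=0.25$, where $\rho=0.266$ and $\langle\alpha^2\rangle=112.6$. Hence

$$J_t\le3.5,\quad \|A_t\|^2\le0.9,\quad J_b\le4.05,\quad \|A_b\|^2\le2.91,\quad I_b\le0.026 . \tag{6}$$

**Off-diagonal trilinears.** Let $R_i$ be the norm $\|\cdot\|$ of row $i$ of $A_u$. Let $N_j$ be that of column $j$ of the $6\times3$ matrix formed by stacking $A_u$ on $A_d$. We give the numbers for Region I.

By Eq. (4), the Yukawa terms only damp the rows $u$ and $c$ of $A_u$, so these rows grow at most as $\sqrt E$. After the CKM rotation their initial lengths are at most 0.41 and 0.61.

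The stacked columns $u$ and $c$ are also damped, because their top and bottom entries mix through the positive matrix

$$\begin{pmatrix}4y_t^2&2y_ty_b\\2y_ty_b&4y_b^2\end{pmatrix}.$$

Their initial lengths are at most 0.731 and 0.664. They also have sources proportional to $y_bV_{jb}$. Dividing these by $\sqrt E$ and integrating gives at most $2.5|V_{jb}|$, made up as follows:

* the gaugino term contributes $y_b(0)B(s_1)\le1.23$;
* the bottom terms contribute at most $11I_b\times3.41\le0.98$, since the third column of $A_d/\sqrt E$ has length at most 3.41;
* the remaining terms contribute less than 0.25.

These two columns are thus bounded by $0.75\sqrt E$ and $0.77\sqrt E$.

For the third row and column we add the off-diagonal entries to Eq. (6). They contribute at most $0.49(0.75^2+0.77^2)<0.57$ to $R_t^2$. They contribute at most $0.49(0.41^2+0.61^2+1.21^2)+0.03<1.02$ to $N_t^2$, where 0.03 covers the misalignment of top and bottom. Repeating these steps for Region II, we find

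$$\begin{aligned}
\text{I}:&\quad R_{u,c,t}\le0.287,\ 0.427,\ 1.22,&\quad N_{u,c,t}&\le0.525,\ 0.539,\ 2.2,\\
\text{II}:&\quad R_{u,c,t}\le0.003,\ 0.028,\ 0.96,&\quad N_{u,c,t}&\le0.014,\ 0.14,\ 2.0 .
\end{aligned}$$

**Squark matrices.** By the Cauchy–Schwarz inequality, the trilinears shift $U_{ij}$ by at most $4R_iR_j$ and $Q_{ij}$ by at most $2N_iN_j$. The $y_t^2$ terms leave the $uc$ entries unchanged and damp the $ut$ and $ct$ entries.

Apart from further damping, the $y_b^2$ terms in these entries carry a factor $I_bV_{cb}$ or $I_bV_{ub}$. They add at most 0.02, 0.04 and 0.2 to $Q_{uc}$, $Q_{ut}$ and $Q_{ct}$.

In Region I the $tt$ entries obey

$$U_{tt}\ge X^0_{tt}+K-4J_t-4(0.57),\qquad Q_{tt}\ge X^0_{tt}+K-2J_t-2J_b-2(1.02)-0.02 .$$

In Region II the numbers 0.57 and 1.02 become 0.02 and 0.04. Table 2 collects the resulting bounds.

| | I: $X^0$ | I: $Q$ | I: $U$ | II: $X^0$ | II: $Q$ | II: $U$ |
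|---|---|---|---|---|---|---|
| $\lvert X_{uc}-W\rvert\le$ | 0.44 | 1.03 | 0.94 | 0.62 | 0.65 | 0.63 |
| $\lvert X_{ut}\rvert\le$ | 4.83 | 7.18 | 6.24 | 9.06 | 9.16 | 9.08 |
| $\lvert X_{ct}\rvert\le$ | 1.62 | 4.20 | 3.71 | 2.60 | 3.36 | 2.71 |
| $X_{tt}\ge$ | 8.85 | 9.7 | 10.5 | 8.77 | 11.5 | 12.6 |
| $X_{uu}\ge$ | 23.5 | 40.9 | 41.2 | 23.5 | 41.5 | 41.5 |
| $X_{cc}\ge$ | 1.0 | 18.4 | 18.3 | 1.0 | 19.0 | 19.0 |

*Table 2: Bounds in TeV² at the GUT scale ($X^0$, from the triangle inequality) and at the SUSY scale ($Q$ and $U$). In all cases $X_{uu}\le43$ and $X_{cc}\le20$.*

## 4 Results

### 4.1 All Parameters Varied Simultaneously

Our main result is that, in both scenarios and at every point of Regions I and II,

$$\boxed{\,x_{\tilde g}>5.7\%\,} \tag{7}$$

in conflict with Eq. (3). The derivation has three steps.

**Eliminating the stop.** For $X=Q,U$ and $i,j\in\{u,c\}$, define

$$S_{ij}=X_{ij}-\frac{X_{it}X_{tj}}{\omega+X_{tt}},\qquad D_X=(\omega+S_{uu})(\omega+S_{cc})-|S_{uc}|^2 .$$

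Block inversion gives $[(\omega+X)^{-1}]_{uc}=-S_{uc}/D_X$ exactly. Write $S_{uc}=W(1+\epsilon_X)$. In both regions, Table 2 and Eq. (1) imply

$$|\epsilon_Q|\le e_Q=0.19+\frac{5.53}{\omega+9.7},\qquad |\epsilon_U|\le e_U=0.18+\frac{4.25}{\omega+10.5}. \tag{8}$$

They also give $S_{uu}\ge34$, $S_{cc}\ge16$ and $|S_{uc}|^2\le94$, so that

$$(\omega+34)(\omega+16)-94\le D_X\le(\omega+43)(\omega+20). \tag{9}$$

The ratio of the two sides of Eq. (9) decreases with $\omega$. It is below 1.92 at $\omega=0$ and below 1.27 at $\omega=32$. Therefore $\lambda=D_Q/D_U+D_U/D_Q$ is at most 2.5 everywhere, and at most 2.06 for $\omega\ge32$.

**Controlling the phases.** Let $r=|1+\epsilon_Q|\ge1-e_Q$. Since $\mathrm{Re}(1+\epsilon_Q)=\frac12(r^2+1-|\epsilon_Q|^2)$,

$$\mathrm{Re}\big[(1+\epsilon_Q)(1+\epsilon_U)\big]\ge\tfrac12(r^2+1-e_Q^2)-e_Ur .$$

Minimising over $r$ bounds the right-hand side from below by

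$$\phi=\begin{cases}(1-e_Q)(1-e_U),&e_Q+e_U\le1,\\ \frac12(1-e_Q^2-e_U^2),&e_Q+e_U>1.\end{cases}$$

The function $\phi$ increases with $\omega$. Multiply the square bracket in Eq. (2) by $e^{-i\varphi}$ and take its real part. Using $e_U\le e_Q$, the result is at least

$$\frac{W^2}{D_QD_U}\,h(\omega),\qquad h=k_{LR}\,\phi-|k_{LL}|\,\lambda\,(1+e_Q)^2 . \tag{10}$$

We bound $h$ on five intervals by evaluating $e_Q$ and $e_U$ at the left endpoints. We use $|k_{LL}|\le0.0065\,m_{\tilde g}^2$ for $\omega\le16$ and $|k_{LL}|\le0.013\,m_{\tilde g}^2$ for $16\le\omega\le32$.

For $\omega\ge32$ we use $|k_{LL}|\le0.018\,\omega$. The terms of $h$ proportional to $\omega$ then have a positive sum, because $0.14\times0.487>0.018\times2.06\times1.323^2$.

| $\omega$ | $e_Q\le$ | $e_U\le$ | $\phi\ge$ | $h/m_{\tilde g}^2\ge$ | Weight |
|---|---|---|---|---|---|
| 0–4 | 0.761 | 0.585 | 0.039 | 0 | 0.098 |
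| 4–8 | 0.594 | 0.474 | 0.211 | 0.45 | 0.164 |
| 8–16 | 0.503 | 0.410 | 0.293 | 0.65 | 0.276 |
| 16–32 | 0.406 | 0.341 | 0.391 | 0.85 | 0.273 |
| above 32 | 0.323 | 0.280 | 0.487 | 1.14 | 0.187 |

*Table 3: Lower bounds on the integrand. The weights are defined after Eq. (11).*

The real part is non-negative at every loop momentum, so different momenta cannot cancel one another.

**Integrating.** Equation (9) and the inequality between arithmetic and geometric means give $(\omega+m_{\tilde g}^2)^2D_QD_U\le(\omega+32)^6$. The remaining integral is

$$\int_{\omega_0}^\infty\frac{\omega\,d\omega}{(\omega+32)^6}=\frac{5\nu^4-4\nu^5}{20\cdot32^4},\qquad \nu=\frac{32}{\omega_0+32}. \tag{11}$$

The weights in Table 3 are the differences of $5\nu^4-4\nu^5$ between the endpoints. The weighted sum of the bounds on $h/m_{\tilde g}^2$ exceeds 0.69. Hence

$$x_{\tilde g}>\frac{1900\times5.46^2\times31\times0.69}{20\cdot32^4}>0.057,$$

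which establishes Eq. (7). No leptonic or dark matter constraint was used.

Corrections beyond leading order are estimated rather than bounded:

* The dominant lattice matrix element has a 5% error.
* Left–right mixing enters at relative order $(vA/W)^2\lesssim1\%$.
* Boxes containing electroweak gauginos contribute a few per cent, since winos generate only $O_1$ and the bino is weakly coupled.
* We expect higher orders in the running and matching to be a few tens of per cent.

Agreement with Eq. (3) would require the worst-case amplitude to fall by a factor of 3.8.

### 4.2 Changing the Spectrum

We now free the first two generations of $M_T^2$. In this subsection only, we neglect mixing with the third generation and off-diagonal trilinears. This is the setting of Ref. [6], treated without expanding in the mass splitting.

Let $\Delta$ be the difference between the two eigenvalues. It is unchanged by one-loop running, so it equals both the squark splitting $m_1^2-m_2^2$ and the right-handed slepton splitting. Let $\vartheta$ be the angle between the eigenbasis and the up-quark basis, and set $\sigma=|\sin\vartheta\cos\vartheta|$. Then

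$$|G_L|=|G_R|=\frac{\sigma\Delta}{(\omega+m_1^2)(\omega+m_2^2)},$$

with phases independent of $\omega$. Since $k_{LR}-2|k_{LL}|\ge2.33\,m_{\tilde g}^2$, Eq. (2) gives

$$x_{\tilde g}\ge220\ \text{TeV}^2\;\frac{\sigma^2\Delta^2m_{\tilde g}^2}{\bar m^8},\qquad \bar m^2=\tfrac13\big(m_{\tilde g}^2+m_1^2+m_2^2\big). \tag{12}$$

At the reference points $\sigma=0.219$, $\Delta\simeq25$ and $m_2^2\simeq18.2$, so $x_{\tilde g}\ge22\%$. We consider three ways of reducing it.

**A lighter selectron.** At fixed gluino mass and $\sigma$, Eqs. (3) and (12) require $\Delta<3.9$. Larger values are all excluded, because $|G_{L,R}|$ increases with $\Delta$ at fixed $m_2$. Thus

$$m_{\tilde e_R}<2.0\ \text{TeV}.$$

**A heavier gluino.** Keeping $m_{T_1}=5$ TeV and scaling $m_2^2\simeq0.58\,m_{\tilde g}^2$, the same equations require $m_{\tilde g}\gtrsim10$ TeV.

**Alignment with the up quarks.** At the reference masses, Eq. (3) requires $\sigma\le0.058$. The up-quark and charged-lepton bases differ by the Cabibbo angle, so the slepton mixing angle must then satisfy $|\sin\theta\cos\theta|\ge0.16$. This is the two-basis argument of Ref. [16], with leptons in place of down quarks.

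The resulting $\mu\to e\gamma$ amplitude could be cancelled, as in Ref. [2]. The charge-radius form factor survives such cancellations [17]. For a slepton of mass $m$ and a lighter bino, it is [18]

$$|A_1|=\frac{g'^2|\sin\theta\cos\theta|}{48\pi^2m^2}\int_0^1\frac{z^3\,dz}{z+(1-z)m_{\tilde B}^2/m^2}\ \ge\ \frac{g'^2|\sin\theta\cos\theta|}{192\pi^2m^2}.$$

The rate of $\mu\to e$ conversion in gold is $4e^4|A_1|^2(V^{(p)})^2m_\mu^5$, with $V^{(p)}=0.0974$. The capture rate is $8.6\times10^{-18}$ GeV [19]. For $g'^2=0.128$ and $m\le255$ GeV,

$$\mathrm{CR}(\mu\to e,\mathrm{Au})\ge1.3\times10^{-11},$$

against a limit of $7\times10^{-13}$ [20].

The bound $\mathrm{BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [21] restricts the dipole to less than 1% of this amplitude. The other contributions are suppressed by $m^2/\mu^2$ or by heavy sfermion masses. We estimate the largest, the $Z$ penguin, at 20% or less for $|\mu|\simeq2.2$ TeV, whereas the amplitude would have to fall by a factor of four. Alignment therefore does not rescue either reference spectrum.

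## 5 Conclusion

The hierarchy $m_{T_1}\gg m_{T_2}$ that isolates the smuon in the $A_4\times SU(5)$ model also produces Cabibbo-sized mixing of both left- and right-handed up squarks. At leading order, no choice of the fifteen NMFV parameters in Regions I and II brings the resulting charm mixing below fourteen times its measured value. Every point accepted in the scans of Refs. [1,2] is thereby excluded.

This conclusion uses the $SU(5)$ Yukawa relations of the model. It also assumes that long-distance Standard Model effects do not greatly exceed their estimated size. We make no claim for $\delta^T_{13}$ close to one or for multi-TeV off-diagonal trilinears, where Eq. (8) no longer applies.

Without mixing through the third generation, smuon-assisted dark matter in this model needs a selectron below 2 TeV at the reference gluino mass, or a gluino above about 10 TeV at the reference selectron mass. Future fits of flavoured GUTs with split ten-plet masses should include charm mixing and muon conversion.
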